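\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Matroids with prescribed size, rank and number of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which integers $b$ occur as the number of bases of a matroid of rank $r$ on $n$ elements? Welsh asked in 1969 whether every $b$ with $1\le b\le\binom nr$ does. De Mier found that $(n,r,b)=(6,3,11)$ is impossible, and Mayhew and Royle conjectured that there is no other exception. We prove this conjecture for all $n$ and $r$, which solves Welsh's problem completely.
\end{abstract}

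\section{Introduction}

Let $n$ and $r$ be integers with $0\le r\le n$. A matroid of rank $r$ on $n$ elements with exactly $b$ bases is called an \emph{$(n,r,b)$-matroid}. Clearly $1\le b\le\binom nr$. Is there any other restriction on $b$?

The question is due to Welsh \cite{W}. As reported in \cite{MR}, de Mier observed that there is no $(6,3,11)$-matroid. Mayhew and Royle found no further gap in their catalogue of small matroids, and they proposed the following.

\begin{conjecture}[\cite{MR}]\label{conj}
If $1\le b\le\binom nr$ and $(n,r,b)\ne(6,3,11)$, then an $(n,r,b)$-matroid exists.
\end{conjecture}

The following two cases are known. Both proofs are computer-assisted, and we use both results.

\begin{theorem}\label{known}
Conjecture~\ref{conj} holds when $n\le9$ \textup{\cite[Section 8.2]{MR}} and when $n-r\le3$ \textup{\cite{FW}}.
\end{theorem}

Fan and Wong \cite{FW} obtain their matroids from complex matrices. They also settle each fixed corank $n-r$ once $r$ is large enough, and they single out comparable rank and corank as the hard case. Our main result covers every case.

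\begin{theorem}\label{main}
Let $0\le r\le n$. An $(n,r,b)$-matroid exists if and only if $1\le b\le\binom nr$ and $(n,r,b)\ne(6,3,11)$.
\end{theorem}

We begin with a reduction. Put $k=n-r$. By duality, an $(n,r,b)$-matroid exists if and only if an $(n,k,b)$-matroid does. So we may assume $k\le r$ and construct matroids of rank $k$. By Theorem~\ref{known}, we may assume $k\ge4$ and $n\ge10$. Write
\[
C=\binom nk,\qquad C'=\binom{n-1}k .
\]
If $b\le C'$, we add a loop to an $(n-1,k,b)$-matroid, which exists by induction on $n$. For the rest of the paper we therefore assume
\begin{equation}\label{standing}
4\le k\le r,\qquad n\ge10,\qquad C'<b\le C .
\end{equation}

The construction has three stages. First, a small matroid from a fixed list, padded with coloops, gives slightly more than $b$ independent $k$-sets. Second, if the excess is still too large, we reduce it by adding disjoint circuits greedily. Third, we remove the excess exactly by discarding the bases of suitable flats of rank $k$.

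The third stage builds on known ideas. Discarding circuit-hyperplanes goes back to Piff and Welsh and to Knuth \cite{K}, and Graham and Sloane \cite{GS} found large families of them by colouring $k$-sets with their sums. We extend this colouring to flats with many bases, which makes the method efficient enough for small $n$. Lemma~\ref{two} adapts the partitioning construction for constant weight codes \cite{BSSS}. A greedy subtraction of binomial coefficients, with hyperplanes in place of our circuits, appears in \cite{FW}.

Sections~\ref{sec:flats} and~\ref{sec:seeds} set up the construction. Section~\ref{sec:45} treats $k\in\{4,5\}$, Section~\ref{sec:small} treats $n\le19$, and Section~\ref{sec:large} treats $n\ge20$. The appendices contain the numerical estimates, which require only the evaluation of the displayed formulas.

\section{Removing flats from a direct sum}\label{sec:flats}

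Let $P$ be a matroid on $n$ elements, and let $B(P)$ be its number of independent $k$-sets. As usual, points and lines are flats of rank $1$ and $2$.

\begin{definition}
A \emph{$k$-flat} is a flat of rank $k$. The \emph{weight} of a flat is its number of bases. Two $k$-flats are \emph{adjacent} if their intersection has rank $k-1$. A family of $k$-flats is \emph{stable} if no two members are adjacent. We say that $P$ \emph{reaches} $T$ if every integer in $[0,T]$ is the total weight of a stable family.
\end{definition}

The next lemma is a special case of Crapo's theory of single-element extensions \cite{Cr}.

\begin{lemma}\label{remove}
If $\mathcal H$ is a stable family of total weight $T<B(P)$, then the independent $k$-sets that span no member of $\mathcal H$ are the bases of an $(n,k,B(P)-T)$-matroid.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be two such sets, let $z\in X\setminus Y$, and let $L$ be the closure of $X-z$. The set $Y\setminus L$ is nonempty, and $X-z+y$ is independent for every $y\in Y\setminus L$. Suppose that each of these sets spans a member of $\mathcal H$. These members all contain $L$, so by stability they are the same flat $H$. Then $Y\subseteq H$, a contradiction. Hence the exchange axiom holds.
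\end{proof}

Our goal is thus to find $P$ with $B(P)\ge b$ that reaches $B(P)-b$. We often use the following observation. Suppose that, when the weights in a stable family are listed in increasing order, each exceeds the sum of the earlier ones by at most $1$. Then $P$ reaches the total weight of the family.

To find heavy stable families, we colour flats. In each matroid below, either all flats or all flats except the hyperplanes are declared \emph{usable}. A flat of a direct sum is usable if each of its parts is.

\begin{definition}
A \emph{labelling of span $d$} assigns an integer $c(L)$ to each usable flat $L$, subject to two conditions. The differences $c(H)-c(L)$, for usable flats with $H$ covering $L$, lie in an interval of $d$ consecutive integers. Distinct usable covers of a usable flat have distinct labels.
\end{definition}

\begin{lemma}\label{spans}
Let all flats be usable.
\begin{enumerate}
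\item A coloop has a labelling of span $1$, a circuit of size $j\ge3$ has one of span $2j-3$, and a loopless matroid of rank $2$ with $q$ points has one of span $q$.
\item Suppose that a loopless matroid of rank $3$ has points $0,\dots,q-1$, where $q\ge4$, and that each line with three or more points is an interval or is $\{q-2,q-1,0\}$. Then it has a labelling of span $2q-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the empty flat the label $0$. In a circuit on $\{0,\dots,j-1\}$, label each proper flat by its sum. The sums of the $(j-2)$-sets take $2j-3$ consecutive values, so a suitable label for the whole circuit gives span $2j-3$. In rank $2$, label the points $0,\dots,q-1$ and the line $q-1$.

In rank $3$, label each point by its number and each line by the sum of its least and greatest points, except that $\{q-2,q-1,0\}$ gets the label $q-2$. For a point $p$ on a line $H$, the difference $c(H)-p$ is a point of $H$. The only exception is the difference $-1$, for $p=q-1$ on the special line. The difference equals $p$ only if $p$ is the midpoint of an interval line, and this happens for at most one line through $p$. So the lines through $p$ have distinct labels. All line labels lie in $[1,2q-3]$, and the differences so far lie in $[-1,q-1]$. A suitable label for the whole matroid gives span $2q-3$.
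\end{proof}

\begin{lemma}\label{colour}
If $P$ is a direct sum of matroids with labellings of total span at most $N$, then its usable $k$-flats can be partitioned into $N$ stable families.
\end{lemma}

\begin{proof}
Adding a multiple of the rank to a labelling translates its interval. So we may assume that the intervals are disjoint subsets of $[0,N-1]$. Colour each usable flat by the sum of the labels of its parts, modulo $N$.

Let $H$ and $H'$ be adjacent usable $k$-flats, and let $L=H\cap H'$. Each of $H,H'$ is obtained from $L$ by enlarging one part. If some part of $L$ were an unusable hyperplane, both would enlarge that part to the whole summand, giving $H=H'$. Hence $L$ is usable, and the label sums of $H$ and $H'$ exceed that of $L$ by distinct members of $[0,N-1]$.
\end{proof}

For the free matroid, this is the Graham--Sloane colouring with $n$ colours.

\section{A list of seeds}\label{sec:seeds}

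Write
\[
[h,\ell]=\binom{n-h}{k-\ell},\qquad u_\ell=[6,\ell],\qquad v_\ell=[7,\ell].
\]
We use the following facts freely:
\[
[h,\ell]=[h+1,\ell]+[h+1,\ell+1],\qquad
\frac{[h,\ell]}{[h,\ell+1]}=\frac{r-h+\ell+1}{k-\ell}.
\]
Also, since $k\le r$, we have $[h,\ell]\ge[h,\ell']$ whenever $\ell\le\ell'$ and $\ell+\ell'\ge h$.

A \emph{seed} is a matroid $G$ from the ordered list below. It has $h$ elements, rank $\rho$, exactly $t$ dependent $\rho$-sets, exactly $t'$ dependent $(\rho-1)$-sets, and no smaller dependent set. We write $x=\binom h\rho-t$ for its number of bases. Let $P_G$ be the direct sum of $G$ and $n-h$ coloops. Then
\begin{equation}\label{BG}
B(G):=B(P_G)=\sum_{\ell\le\rho}\binom h\ell[h,\ell]-t[h,\rho]-t'[h,\rho-1].
\end{equation}

\begin{center}\small
\begin{tabular}{|c|p{2.3cm}|p{6.6cm}|c|c|}
\hline
family&$(h,\rho)$&$(t,t')$, in order&$e$&last gap\\\hline
I&$(0,0)$, $(5,4)$, $(4,3)$, $(7,5)$&$(0,0)$ for the first three, $(3,1)$ for the last&$0,2,1,1$&$2v_5$\\\hline
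II&$(6,4)$&$(0,0)$, $(1,0)$, $(2,0)$, $(3,0)$, $(3,1)$&$0$&$u_4$\\\hline
III&$(5,3)$&$(0,0)$, $(1,0)$&$2$&$v_5$\\\hline
IV&$(7,4)$&$(0,0)$, $(2,0)$, $(4,0)$, $(4,1)$, $(5,1)$, $(7,1)$, $(8,1)$, $(10,1)$, $(11,1)$, $(11,2)$&$0$&$2v_4$\\\hline
V&$(6,3)$&$(0,0),\dots,(5,0)$, $(4,1),\dots,(8,1)$&$3-2t'$&$2u_3-u_2$\\\hline
VI&$(7,3)$&$(0,0),\dots,(6,0)$, $(5,1)$, $(7,1)$, $(9,1)$, $(10,1)$, $(10,2)$, $(12,2)$, $(14,2)$, $(16,2)$, $(17,2)$&$4-2t'$&$3v_3-2v_2$\\\hline
VII&$(h,2)$ for $h=6,\dots,n$&$(0,0),\dots,(h-2,0)$&$0$&$[h,2]$\\\hline
\end{tabular}
\end{center}

Seeds with $(t,t')=(0,0)$ are uniform. The others are built as follows.
\begin{itemize}
\item[I.] The last seed is the truncation of $U_{3,4}\oplus U_{3,3}$ to rank $5$.
\item[II.] For $t'=0$, the nonbases are the complements of $t$ disjoint pairs. The last seed is the truncation of $U_{2,3}\oplus U_{3,3}$ to rank $4$.
\item[IV.] For $t'=0$, the nonbases are the complements of $t$ lines of the Fano plane. For $t'=1$, take a triangle $123$ and coloops $4,5,6,7$. Apply Lemma~\ref{remove} in rank $4$ to a subfamily of $12345,12367,4567$, whose weights are $3,3,1$. For $t'=2$, take triangles $123,456$ and a coloop $7$, and remove the flat $12347$.
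\item[VII.] Take $\lfloor t/3\rfloor$ parallel classes of size $3$ and $t\bmod3$ classes of size $2$. This uses at most $t+2\le h$ elements. The other classes are single elements.
\end{itemize}
The nonuniform seeds of rank $3$ have points $0,\dots,h-t'-1$, of which $t'$ are doubled. We list their lines with three or more points, separating successive seeds by semicolons.
\begin{itemize}
\item[III.] $012$.
\item[V.] For $t'=0$: $012$; $012,234$; $012,234,450$; $0123$; $0123,345$. With $0$ doubled: none; $234$; $012$; $012,234$. With $2$ doubled: $012,234$.
\item[VI.] For $t'=0$: $012$; $012,234$; $012,234,456$; $0123$; $0123,345$; $0123,345,560$. With $2$ doubled: none; $012$; $012,234$; $012,234,450$. With $0,4$ doubled: none; $012$; $012,234$. With $0,2$ doubled: $012,234$. With $0,4$ doubled: $0123$.
\end{itemize}

The hyperplanes are unusable in the last seed of family I and in families II and IV. All other flats of seeds are usable. By Lemma~\ref{spans}, \emph{every seed has a labelling of span at most $h+e$}, with $e$ as in the table. For the last seed of family I, use the labelling of $U_{3,4}\oplus U_{3,3}$. For families II and IV, label points and lines as in rank $3$; the long lines are disjoint triangles, so all differences lie in $[0,h-1]$.

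We now define the \emph{gap} $\Gamma$ of a seed. For the last seed of a family, and for the last seed with a given $h$ in family VII, it is given in the table. For any other seed it is $B(G)-B(G^+)$, where $G^+$ is the next seed. Thus the first three gaps are $[5,5]$, $[5,4]$ and $4v_6$, and the others are read off from \eqref{BG}.

\begin{lemma}\label{seed}
Let $G$ be the last seed in the list with $B(G)\ge b$. Then $0\le B(G)-b<\Gamma$. If $G$ is in family VII, then $h<2n/k+1$ and $r>3k/2$. If $r=k$, then $G$ is in one of the families I--V.
\end{lemma}

\begin{proof}
The first seed has $B=C$ and the last has $B=0$. So $G$ exists and $B(G^+)<b$. For the last seeds of families I--VI, Pascal's rule shows that $B(G)-B(G^+)$ equals, respectively,
\[
3v_5-v_4,\quad 2u_4-u_3,\quad 9v_5-7v_4-v_3,\quad 4v_4-2v_3,\quad 20v_4-8u_3-u_2,\quad 3v_3-2v_2 .
\]
Each is at most the stated gap, since $v_3\ge v_4\ge v_5$, $u_3\ge u_4$ and $2v_4\le u_3$.

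Let $G$ be in family VII, and put $\mu=[h,2]/[h,3]=(r-h+3)/(k-2)$. We have $C'=\sum_\ell\binom{h-1}\ell[h,\ell]$ and $[h,1]<\mu[h,2]$. Hence
\begin{equation}\label{mu}
0<B(U_{2,h})-C'<\Big(\mu+h-1-\frac1\mu\binom{h-1}3\Big)[h,2].
\end{equation}
As $h\ge6$, this forces $\mu>(h-3)/2$, which gives both stated inequalities.

It remains to bound $B(G)-b$ when $t=h-2$. If $\mu<(h-1)/2$, the right side of \eqref{mu} is at most $(h-1)[h,2]$. If $\mu\ge(h-1)/2$, then
\[
B(U_{2,h})-B(U_{2,h+1})=\binom h2\frac{k-2}{n-h}[h,2]\le\binom h2\frac{[h,2]}{\mu+1/2}\le(h-1)[h,2].
\]
In both cases $B(U_{2,h})-b<(h-1)[h,2]$, so $B(G)-b<[h,2]$.

Finally, if $r=k$, then $B(U_{3,7})=C/2=C'$ by symmetry. This excludes family VI, and $r>3k/2$ excludes family VII.
\end{proof}

From now on, $G$ is this seed. It suffices to show that $P_G$ reaches $\Gamma-1$.

\section{Existence of $(n,r,b)$-matroids with corank $4$ or $5$}\label{sec:45}

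In corank $4$ or $5$, the flats that meet the seed in one point are already enough.

\begin{lemma}\label{points}
Let $F$ consist of $G$ and possibly some of the added coloops. Put $m=n-|F|$ and $q=\max\{|F|,m\}$, and suppose that $(k-1)(m-k+1)+1\ge q$. Consider the flats $p\cup Y$, where $p$ is a point of $P_G|F$ and $Y$ is a $(k-1)$-set outside $F$. Some stable family of them has weight at least $|F|\binom m{k-1}/q$ and uses every point $p$.
\end{lemma}

\begin{proof}
Number the points of $P_G|F$ consecutively from $0$, and do the same for the elements outside $F$. Colour $p\cup Y$ by the sum of its numbers modulo $q$. Each colour class is stable, and we take the heaviest. The sums of the sets $Y$ take $(k-1)(m-k+1)+1$ consecutive values, so every point occurs in every class.
\end{proof}

\begin{theorem}\label{k45}
The required matroid exists if $k=4$ and $n\ge12$, or if $k=5$ and $n\ge15$.
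\end{theorem}

\begin{proof}
For families I--VI, apply Lemma~\ref{points} with $|F|=7$. Here $m\ge5$ if $k=4$, and $m\ge8$ if $k=5$. Hence $v_2\ge2v_3$ and $v_3\ge2v_4+v_5$, so every gap is at most $v_2$. The stable family has weight at least $7v_1/\max\{7,m\}\ge v_2$. Its weights are $1$ and $2$, and $1$ occurs. So $P_G$ reaches $\Gamma$.

For family VII, let $F$ be the ground set of $G$. The bound $h<2n/k+1$ gives $m\ge\max\{6,h-1\}$ for $k=4$, and $m\ge\max\{9,h\}$ for $k=5$. The stable family has weight $T$ with
\[
\frac T\Gamma\ge\frac{h(m-k+2)}{(k-1)\max\{h,m\}}\ge1,
\]
and the last inequality is strict if $h\ge7$. Its weights are at most $3$.

Suppose that $G$ has a point of weight $1$. Then it has a second point of weight at most $2$, so $P_G$ reaches $T$. Otherwise $h\ge7$, and $G$ has two points of weight $2$ and at least one of weight $3$. Subfamilies then have all weights from $2$ to $T-2$, and $T-2\ge\Gamma-1$. A single $k$-set of coloops has weight $1$.
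\end{proof}

\section{Existence of $(n,r,b)$-matroids with at most $19$ elements}\label{sec:small}

Two $k$-flats whose parts in $G$ differ in rank by $2$ are never adjacent. We may therefore choose colour classes at two levels independently.

\begin{lemma}\label{two}
Let $G$ be a seed of rank $\rho\in\{2,3,4\}$, and suppose that $m=n-h\ge h$ and $k-\rho+2<m$. Let $i$ be $1$ if $\rho=2$, be $h$ if $\rho=3$, and be the number of two-element lines of $G$ if $\rho=4$. If $i[h,\rho-2]\ge m(x-1)$, then $P_G$ reaches
\[
\big(x[h,\rho]+i[h,\rho-2]\big)/m .
\]
\end{lemma}

\begin{proof}
Colouring by sums modulo $m$ gives a stable family of at least $[h,\rho]/m$ flats that contain $G$, each of weight $x$. It also gives a stable family of weight at least $i[h,\rho-2]/m$ whose parts in $G$ are the empty flat, points, or two-element lines, according to $\rho$. If $\rho\ne3$, its weights are all $1$. If $\rho=3$, they are at most $2$, and $1$ occurs by Lemma~\ref{points}. The union of the two families is stable, and the second has weight at least $x-1$.
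\end{proof}

\begin{theorem}\label{medium}
Let $k\ge6$ and $14\le n\le19$. The required matroid exists, except possibly when $(n,k)=(14,6)$, or when $(n,k)=(15,7)$ and $b<3592$. It also exists if $k\ge6$, $20\le n\le23$, and $G$ is in family IV.
\end{theorem}

\begin{proof}
For $n\le19$, delete the second and fourth seeds from the list before choosing $G$. The gaps of the empty seed and of $U_{3,4}$ become $[4,4]$ and $4u_5-u_4$. For $(n,k)=(15,7)$, also end the list after family V.

The empty seed reaches $C/n\ge[4,4]$ by Lemma~\ref{colour}. For the other seeds we use Lemma~\ref{two}. Since $r\ge7$, we have $[h,\rho-2]\ge\binom m2$, which gives the hypothesis of that lemma in families I--V. It remains to show that
\[
\kappa:=\big(x[h,\rho]+i[h,\rho-2]\big)/\Gamma\ \ge\ m .
\]
We use $u_2u_4\ge\frac35u_3^2$ and $v_2v_4\ge\frac35v_3^2$, together with the AM--GM inequality.
\begin{itemize}
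\item[I.] For $U_{3,4}$, the numerator is at least $8[4,3]\ge24u_4$. As $u_5\le\frac58u_4$, we have $\Gamma\le\frac32u_4$. So $\kappa\ge16>m$.
\item[II.] Here $x,i\ge12$. The gap $u_4$ gives $\kappa\ge24$. The gap $u_3$ occurs with $i=15$ and gives $\kappa\ge20$.
\item[III.] The first seed has $\kappa=10+5[5,1]/[5,3]$. This exceeds $13$, and it is at least $15$ if $r>k$, as holds for $n=19$. The second seed has $\kappa\ge36$.
\item[IV.] Here $x\ge24$, $i\ge15$ and $v_2\ge\frac35v_4$. A gap of at most $2v_4$ gives $\kappa\ge16.5$, and the gap $v_3$ gives $\kappa\ge29$. We have $m\le16$ for all $n\le23$.
\item[V.] For every seed but the last, $x\ge13\ge m$. The gap is at most $u_3$, except for the seed $(5,0)$ when $(n,k)$ is $(18,6)$ or $(19,6)$. There $\Gamma\le1.5u_3$ and $u_1\ge3.6u_3$, which suffices. The last seed has $x=12$. If $r>k$, then $\Gamma\le u_3$ and $u_1\ge\frac23u_3$, so $\kappa\ge16$. If $r=k$, then $\Gamma\le\frac65u_3$ and $u_1\ge\frac25u_3$, so $\kappa\ge12\ge m$.
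\item[VI.] Here $r>k$ and $r\ge9$, so $8\le m\le12$ and $7v_1/m\ge7\binom m3/m\ge49\ge x-1$. Also $v_1\ge\frac{10}{21}v_3$ and $v_2\ge\frac56v_3$. Each seed has $x\ge21$ and $\Gamma\le2v_3$, or $x\ge18$ and $\Gamma\le\frac43v_3$, and then $\kappa\ge12$. The only exception is the gap $v_2=2.25v_3$ for $(n,k)=(19,6)$, where $v_1=3.6v_3$ gives $\kappa>12$.
\item[VII.] By \eqref{mu} and Lemma~\ref{seed}, we have $h=6$, and $(n,k)$ is $(18,7)$, $(19,7)$, or $(n,6)$ with $n\ge16$. For $(19,7)$ we have $B(U_{2,6})=31317<C'$, so this case does not occur. In the other five cases $u_0/m\ge21\ge x-1$, and
\[
\kappa\ge11+\frac{(r-4)(r-5)}{k(k-1)}\ge n-6 .
\]
\end{itemize}
For $(n,k)=(15,7)$, the last seed of family V has $B(G)=3816$ and reaches $224$. This covers the values down to $3592$.
\end{proof}

The remaining small cases are handled by the Steiner system $S(5,6,12)$.

\begin{proposition}\label{steiner}
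The required matroid exists for $k=4$ and $10\le n\le11$, for $k=5$ and $10\le n\le14$, for $k=6$ and $12\le n\le14$, and for $(n,k)=(15,7)$ with $b<3592$.
\end{proposition}

The constructions are given in Appendix~\ref{app:steiner}.

\section{Existence of $(n,r,b)$-matroids with at least $20$ elements}\label{sec:large}

In this section, $n\ge20$ and $k\ge6$. By Theorem~\ref{medium}, we may assume that $G$ is not in family IV when $n\le23$. Let $Z$ be the total weight of the usable $k$-flats of $P_G$, and put
\[
Q=\begin{cases}22.3&\text{if }r=k,\\ 24&\text{if }r>k\text{ and }n\le23,\\ \max\{24,\ 8.2\,n/k\}&\text{if }r>k\text{ and }n\ge24.\end{cases}
\]
The list of seeds was designed to satisfy the following lemma, which is proved in Appendix~\ref{app:gap}.

\begin{lemma}\label{gap}
We have $Z\ge(Q+e)\Gamma$. In families II and IV we have $Z\ge\frac34C'$, and in the other families $Z\ge C'$.
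\end{lemma}

The heaviest colour class need not contain enough flats of weight $1$. We therefore set some aside before choosing the class.

\begin{lemma}\label{reserve}
Suppose that the usable $k$-flats of $P$ have total weight $Z'$ and largest weight $w$, and that they can be partitioned into $N$ stable families. Let $\mathcal R$ be a stable family of $w-1$ usable $k$-flats of weight $1$. Suppose that, for each member of $\mathcal R$, the flats equal or adjacent to it have total weight at most $L$. Then $P$ reaches
\[
\frac{Z'-(w-1)L}{N}+w-1 .
\]
\end{lemma}

\begin{proof}
Delete all flats equal or adjacent to a member of $\mathcal R$. Take the heaviest of the $N$ families that remain, and add $\mathcal R$ to it.
\end{proof}

\begin{proposition}\label{nodigit}
The required matroid exists if $n\le23$ or $k\le8$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{reserve} to $P_G$ with $N=n+e$. For $\mathcal R$ we use $k$-sets chosen from $m=n-\max\{7,h\}$ of the added coloops. Then $L=kr+1$ is valid.

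There is a stable family of at least $\binom mk/m$ such sets, and this is enough. For $n\le23$ we have $w\le35$ and $\binom mk/m\ge55$, except for $(n,k)=(20,10)$, where $w\le20$ and $\binom mk/m=22$. For $n\ge24$, Lemma~\ref{seed} gives $m\ge2n/3-1$ and $w\le n^2/16\le\binom mk/m$.

By Lemma~\ref{gap}, $P_G$ reaches $\Gamma$ provided that
\begin{equation}\label{nd}
(w-1)(kr+1-n-e)\le\frac{Q-n}{Q+e}\,Z .
\end{equation}
Let $n\le23$ and $r>k$. Since $e\le4$, and $w\le15$ in family II, it suffices that
\[
34\cdot28\,(kr-n-3)\le(24-n)C'.
\]
This holds, the closest case being $72352\le74613$ at $(n,k)=(23,6)$. If $r=k$ and $n\in\{20,22\}$, then \eqref{nd} follows from $w\le20$ and $Z\ge\frac34C'$.

Let $n\ge24$. The left side of \eqref{nd} is at most $n^2(k-1)(r-1)/16$. For $k=6,7,8$, the right side is at least $\frac34C'$ times $0.23$, $0.12$, $0.02$, respectively. At $n=24$ these bounds give $3060<17413$, $3456<22064$ and $3780<7354$. The ratios improve as $n$ grows.
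\end{proof}

Now let $n\ge24$ and $k\ge9$. One colour class may no longer cover the gap, so we add circuits first. Let $F$ consist of $G$ and enough coloops that $|F|=7$ in families I--VI, and $|F|=h+1$ in family VII. The following lemma is proved in Appendix~\ref{app:param}.

\begin{lemma}\label{param}
There are integers $s\ge1$ and $3\le J\le k$ such that, with $N'=n+s(J-3)$, the following hold.
\begin{enumerate}
\item[\textup{(a)}] $sJ\le n-|F|$.
\item[\textup{(b)}] $N'[J,J]\le0.65\,C'$.
\item[\textup{(c)}] $N'\big(\frac r{n-J+1}\big)^s+1\le\frac{11}{12}Q$.
\item[\textup{(d)}] Let $P$ be obtained from $P_G$ by turning at most $s$ disjoint sets of coloops outside $F$ into circuits, each of size between $3$ and $J$. Then $P$ has a family $\mathcal R$ as in Lemma~\ref{reserve} with $(w-1)L\le C'/16$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{digit}
The required matroid exists if $n\ge24$ and $k\ge9$.
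\end{proposition}

\begin{proof}
Put
\[
\Phi=\frac{\frac{11}{12}Z-\Gamma}{N'+e}.
\]
Let $P$ be as in (d), with $B(P)\ge b$. Its usable $k$-flats have total weight at least $Z-\Gamma$. By Lemmas~\ref{spans} and~\ref{colour}, they can be partitioned into $N'+e$ stable families. Since $C'/16\le Z/12$, Lemma~\ref{reserve} shows that $P$ reaches $\Phi$. So it suffices to find such a $P$ whose excess $R=B(P)-b$ satisfies $0\le R\le\Phi$.

Lemma~\ref{gap} and (b) give
\begin{equation}\label{phi}
\Phi\ge\Big(\frac{11}{12}-\frac1{22.3}\Big)\frac{3C'}{4N'}\ge\frac{0.65\,C'}{N'}\ge[J,J].
\end{equation}

Start with $P=P_G$. Let $g_j$ be the number of independent $k$-sets of the current matroid that contain $j$ given coloops. Turning these coloops into a circuit lowers $B(P)$ by exactly $g_j$, and $g_j\le[j,j]$.

Consider the independent $k$-sets that contain $j-1$ given coloops. A further coloop lies in at least as many of them as any of the other remaining elements, because exchanging an element for a coloop preserves independence. Hence
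\begin{equation}\label{ratio}
g_j\ge\frac{k-j+1}{n-j+1}\,g_{j-1}.
\end{equation}
Every gap in the list is at most $u_2+2u_3+u_4=[4,2]$. As $g_0=B(P)>C'$, it follows that
\[
g_2>\frac{k(k-1)}{n(n-1)}C'\ge[4,2]\ge\Gamma>R .
\]

Suppose that $R>\Phi$ and that fewer than $s$ circuits have been added. By (a), at least $J$ coloops remain outside $F$. By \eqref{phi}, we have $g_J<R$. Choose the least $j$ with $g_j\le R$, so that $3\le j\le J$ and $g_{j-1}>R$, and add a circuit of size $j$. By \eqref{ratio}, the new excess satisfies
\[
0\le R-g_j\le\frac r{n-j+1}\,R\le\frac r{n-J+1}\,R .
\]
If we add all $s$ circuits, then $R\le\theta\Gamma$, where $\theta=(r/(n-J+1))^s$. Since $N'\ge Q$, condition (c) gives $\theta\le\frac{11}{12}$. Therefore
\[
\theta(N'+e)\le\tfrac{11}{12}(Q+e)-1\le\tfrac{11}{12}Z/\Gamma-1,
\]
which says that $\theta\Gamma\le\Phi$.
\end{proof}

\begin{example}
Take $(n,k,b)=(20,10,100000)$. The seed is in family V, with $(t,t')=(6,1)$ and $B(G)=103103$. Here $N=21$, $w=14$ and $L=101$, so $P_G$ reaches $4860$ by Lemma~\ref{reserve}. Removing a stable family of weight $3103$ leaves exactly $100000$ bases.
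\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is de Mier's observation. For sufficiency we may assume \eqref{standing}. The cases $k=4$ and $k=5$ follow from Theorem~\ref{k45} and Proposition~\ref{steiner}. For $k\ge6$ and $n\le19$, use Theorem~\ref{medium} and Proposition~\ref{steiner}. For $k\ge6$ and $n\ge20$, use the last statement of Theorem~\ref{medium} together with Propositions~\ref{nodigit} and~\ref{digit}. In each case, Lemma~\ref{remove} produces an $(n,k,b)$-matroid, and its dual is an $(n,r,b)$-matroid.
\end{proof}

\section{Conclusion and remarks}

The triple $(6,3,11)$ is the only exception in Welsh's problem. In the range \eqref{standing}, very special matroids suffice. Each is obtained, by the single operation of Lemma~\ref{remove}, from a direct sum of coloops, circuits, and one matroid that has at most seven elements or has rank $2$.

Fan and Wong \cite{FW} conjectured that the matroids can always be chosen representable. We do not prove this stronger statement. Our last stage removes an arbitrary subfamily of a colour class, and there is no reason for this to preserve representability.

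\appendix

\section{Appendix: Proof of Lemma~\ref{gap}}\label{app:gap}

Write $(a)_j=a(a-1)\cdots(a-j+1)$. We first show that
\begin{equation}\label{master}
C'\ge Qu_2\qquad\text{and}\qquad C'\ge53v_3 .
\end{equation}
We have $C'/u_2=(n-1)_5/\big(k(k-1)(r-1)_3\big)$. By AM--GM,
\[
k(k-1)(r-1)_3\le\tfrac{108}{3125}\big(n-\tfrac52\big)^5,\qquad (k-1)(r-1)_3\le\tfrac{27}{256}(n-3)^4 .
\]
The first bound gives $C'/u_2\ge24$ for $n\ge20$. The second gives $C'/u_2\ge8.2n/k$ for $n\ge24$. In both cases it is enough to check the smallest $n$.

Next, $C'/v_3=(n-1)_6/\big((k)_3(r-1)_3\big)$. Apply AM--GM to the products $k(r-1)$, $(k-1)(r-2)$ and $(k-2)(r-3)$. This gives
\[
\frac{C'}{v_3}\ge\frac{64(n-2)(n-4)(n-6)}{(n-1)(n-3)(n-5)}>53 .
\]
The formula for consecutive ratios also gives
\[
u_2u_4\ge\tfrac23u_3^2,\quad v_2v_4\ge\tfrac23v_3^2,\quad u_2\ge\tfrac78u_3,\quad u_1\ge\tfrac7{12}u_3,
\]
and $v_1\ge\frac12v_3$ when $n\ge24$.

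\medskip\noindent\emph{The bounds on $Z$.} If all flats are usable, then $Z=B(G)>C'$. For the last seed of family I,
\[
Z=18v_5+35v_3+21v_2+7v_1+v_0\ge\textstyle\sum_\ell\binom6\ell v_\ell=C'.
\]
In family II, we have $Z\ge12u_4+15u_2+6u_1+u_0$, so
\[
Z-\tfrac34C'\ge7.5(u_2-u_3+u_4)\ge0 .
\]
In family IV, we have $Z\ge24v_4+21v_2+7v_1+v_0$, so
\[
Z-\tfrac34C'\ge2.5v_1+9.75v_2-15v_3+7.5v_4\ge0 .
\]
The last step in each case is AM--GM.

\medskip\noindent\emph{The largest gaps.} Family VII has $e=0$ and $\Gamma\le u_2$, so \eqref{master} applies. Whenever $Z\ge C'$, it suffices to have $\Gamma\le\frac Q{Q+4}u_2$. This holds if $\Gamma\le v_2$, because
\[
v_2=\Big(1-\frac{k-2}{n-6}\Big)u_2\qquad\text{and}\qquad\frac{k-2}{n-6}\ge\frac4{Q+4}.
\]
This settles the gaps $u_2-u_3$, $v_2-v_3$ and $v_2$.

\medskip\noindent\emph{The other gaps when $r\ge1.9k$.} Here $u_{\ell+1}\le0.53u_\ell$ for $\ell\ge2$, and $2v_3\le\frac34u_2$. Every remaining gap is at most $\max\{u_3+u_4,2v_3\}\le0.82u_2$. In families II and IV it is at most $u_3\le0.53u_2$. Both bounds suffice, by \eqref{master}.

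\medskip\noindent\emph{The other gaps when $r<1.9k$.} Now $Q\le24$.
\begin{itemize}
\item[I.] We have $C\ge32[5,5]$. For the other three seeds, $Z$ is at least $30[5,4]$, $119v_6$ and $74v_5$, respectively. So $Z/\Gamma\ge29$.
\item[II.] We have $Z\ge27u_4$ and $Z\ge(2\sqrt{120}+3.5)u_3>25u_3$.
\item[III.] Put $y_\ell=[5,\ell]$. The first seed has $\Gamma=y_3$ and $Z=10y_3+10y_2+5y_1+y_0$. If $r>k$, then $y_2\ge(1+\frac1{k-2})y_3$, $y_1\ge y_3$ and $y_0\ge(1-\frac3k)y_3$. So $Z\ge26y_3$. If $r=k$, then $y_2=y_3$, $y_1\ge\frac79y_3$ and $y_0\ge\frac7{15}y_3$. So $Z\ge24.3y_3$. The second seed has $Z\ge19y_3\ge76v_5$.
\item[IV.] Here $n\ge24$, and $Z\ge36v_3$ by AM--GM. The other gaps are at most $2v_4$. If $r>k$, then $v_2\ge v_4$ and $v_1\ge\frac8{11}v_4$, so $Z\ge50v_4$. If $r=k$, then $v_2\ge\frac45v_4$, $v_1\ge\frac{28}{55}v_4$ and $v_0\ge\frac{14}{55}v_4$, so $Z\ge44.6v_4$.
\item[V.] We have $Z\ge xu_3+14u_2+6u_1\ge27.75u_3$, which settles the gap $u_3$. The last seed has $e=1$. Its gap is at most $u_3$ if $r>k$, and at most $\frac98u_3$ if $r=k$. Both suffice.
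\item[VI.] Either $\Gamma=v_3$ and $e\le4$, or $\Gamma\le2v_3$ and $e\le2$. Apply \eqref{master}.\qed
\end{itemize}

\section{Appendix: Proof of Lemma~\ref{param}}\label{app:param}

Choose $s$ and $J$ from the table below, where $\tau=\lceil\log_2n\rceil$ and $\theta=(r/(n-J+1))^s$. The last two columns are upper bounds, and they imply (b) and (c).

\begin{center}\small
\begin{tabular}{|c|l|c|c|c|c|}
\hline
row&range&$s$&$J$&$N'[J,J]/C'$&$(N'\theta+1)/Q$\\\hline
1&$24\le n\le26$&$1$&$\lfloor k/2\rfloor$&0.53&0.90\\
2&$27\le n\le32$&$2$&$\min\{\lfloor k/2\rfloor,7\}$&0.37&0.911\\
3&$33\le n\le36$&$3$&$\min\{\lfloor k/2\rfloor,7\}$&0.37&0.89\\\hline
4&$n<3k$, $37\le n\le47$&$4$&$7$&0.57&0.90\\
5&$n<3k$, $48\le n\le72$&$5$&$8$&0.50&0.90\\
6&$n<3k$, $73\le n\le128$&$7$&$9$&0.50&0.70\\
7&$n<3k$, $n\ge129$&$3\tau-14$&$\tau+2$&0.65&0.61\\\hline
8&$n\ge\max\{37,3k\}$, $k\le14$&$\lfloor n/10\rfloor$&$4$&0.62&0.83\\
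9&$n\ge3k$, $15\le k\le29$&$\lfloor n/10\rfloor$&$5$&0.65&0.88\\
10&$n\ge3k$, $k\ge30$&$\lfloor n/(2J)\rfloor$&$\lceil\log_34k\rceil+1$&0.57&0.80\\\hline
\end{tabular}
\end{center}

In family VII we have $|F|<2n/k+2$. In particular, $|F|=7$ for every seed when $n<3k$. Condition (a) follows in every row. Note also that $s\le n/9$ in rows 4--7, and $s\le n/10$ in rows 8--10.

\medskip\noindent\emph{Conditions \textup{(b)} and \textup{(c)}.} We have
\[
\frac{[J,J]}{C'}=\frac nr\cdot\frac{(k)_J}{(n)_J}.
\]
Rows 1--3 are checked by substitution. For (b), the maxima occur at $(n,k)=(24,11)$, $(27,13)$, $(36,18)$. For (c), they occur at $(26,10)$, $(32,12)$, $(36,12)$.

In rows 4--6, the maximum for (b) occurs at $n=2k$ with the largest even $n$. For (c), use $r\le(2n-1)/3$. The resulting function of $n$ is largest at an end of the range, and it is at most $20.6$, $20.6$ and $15.3$ in the three rows. If $r=k$, then $N'\theta<8$.

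In row 7, we have $N'\le1.3\cdot2^\tau$ and $[J,J]\le2^{1-J}C'$. Also $r/(n-J+1)\le0.72$, so
\[
N'\theta\le1.3\cdot2^\tau(0.72)^{3\tau-14}\le12.5 .
\]

In rows 8--10, we have
\[
\frac{N'[J,J]}{C'}\le\frac32\cdot\frac{N'}n\cdot\frac{(k)_J}{(3k-1)_{J-1}}\le\frac32\cdot\frac{N'}n\cdot\frac k{3^{J-1}},
\]
and $N'/n$ is at most $1.1$, $1.2$ and $\frac32(1-1/J)$, respectively. This gives (b), using the middle expression in row 8. For (c), use $\theta\le\exp\big(-s\frac{k-J+1}{n-J+1}\big)$. In the three rows, $N'\theta k/n$ is then at most
\begin{gather*}
1.1k\,\mathrm e^{-0.08(k-3)}\le6.44,\qquad 1.2k\,\mathrm e^{-0.0878(k-4)}\le6.86,\\
\tfrac32\big(1-\tfrac1J\big)k\exp\Big(-(k-J+1)\big(\tfrac1{2J}-\tfrac1{3k}\big)\Big)\le6.2 .
\end{gather*}
Since $Q=8.2n/k\ge24.6$, the last column follows.

\medskip\noindent\emph{Condition \textup{(d)}: the value of $L$.} Put $m=n-|F|$. The members of $\mathcal R$ will be flats $X=\{a\}\cup Y$ of the following kind. The element $a$ forms a point of $P|F$ by itself; in family VII it is the added coloop. The set $Y$ is a $(k-1)$-set outside $F$ that misses at least two elements of each new circuit. Such flats are usable and have weight $1$.

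Fix $z\in X$ and consider the covers of $X-z$. Those obtained by enlarging the part in a given coloop or new circuit have total weight at most the size of that summand. Those obtained inside $F$ have total weight at most $|F|+8$. Indeed, in families I--VI every line has at most five elements, so the lines through $a$ have total weight at most $\frac52\cdot6=15$. In family VII the bound $|F|$ is immediate. Thus $L=k(n+8)$ is valid.

\medskip\noindent\emph{Condition \textup{(d)}: the value of $w$.} For $n\le36$ we have $w\le35J^s$. Substitution gives $16\cdot35J^sk(n+8)\le C'$, the closest case being $1290240\le1352078$ at $(n,k)=(24,12)$.

For $n\ge37$, every flat of the seed has weight at most $n^2/36$, and every point has weight at most $3$. A circuit of size $j\ge3$ has rank $j-1$ and weight $j\le3^{(j-1)/2}$. Hence $w\le\frac{n^2}{36}3^{k/2-1}$, and it suffices to have
\[
\tfrac8{27}\,n^3k\,3^{k/2}\le\binom{n-1}k .
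\]
For fixed $k$, this improves as $n$ grows. At $n=37$ it holds for $k=9$ and $k=18$, and hence between them by unimodality. At $n=2k$ it holds for $k=19$, and then for larger $k$ by induction. So $wL\le C'/16$.

\medskip\noindent\emph{Condition \textup{(d)}: the size of $\mathcal R$.} Let $H$ be a heaviest usable $k$-flat, and let $\mathcal S$ be the set of new circuits contained in $H$. If their ranks sum to more than $k-2$, then the part of $H$ in $G$ has weight at most $3$, and we delete one circuit from $\mathcal S$. Now the ranks in $\mathcal S$ sum to at most $k-2$, and
\[
w\le x^*W,\qquad\text{where } x^*=\max\{x,3J\}\text{ and }W=\prod_{S\in\mathcal S}|S| .
\]

For $S\in\mathcal S$, put $a_S=\lceil|S|/3\rceil$. Fix $a_S+2$ elements of $S$, and require $Y$ to contain exactly $a_S$ of them. This can be done in $\binom{a_S+2}2\ge|S|$ ways. In each other new circuit, require $Y$ to avoid two fixed elements. With $A=\sum_{S\in\mathcal S}a_S$, we obtain at least $W\binom{d+\beta}\beta$ admissible sets $Y$, where
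\[
d=r-|F|+1-2s,\qquad\beta=k-1-A,\qquad A\le\min\{s\lceil J/3\rceil,\tfrac23(k-2)\}.
\]
In every row $d\ge4$ and $\beta\ge4$. So there are at least $W\binom D4$ such sets, where
\[
D=d+\beta=n-|F|-2s-A .
\]
Split these sets into $m$ classes by their sums modulo $m$. Let $h'$ be the number of choices for $a$, and attach the $h'$ largest classes to distinct choices. The resulting family is stable. It therefore remains to check that
\begin{equation}\label{enough}
\binom D4\ge\frac{x^*m}{h'} .
\end{equation}

In families I--VI we have $h'\ge3$, $x^*/h'\le\max\{9,J\}$ and $m=n-7$. For $n\le36$ we have $D\ge11$. For $n\ge37$ we have $D\ge4n/9-17/3>10$. Thus $\binom D4\ge330$, which proves \eqref{enough} for $n\le43$. For $n\ge44$, the linear bound on $D$ suffices, since $J\le\max\{9,n/9\}$.

In family VII we have $h'=1$, $x\le\binom h2$, $h<2n/k+1$ and $k<2n/5$. For $n\le36$, substitution gives \eqref{enough}, the closest case being $495\ge420$ at $(n,k,h)=(28,9,7)$. In rows 4--7 we have $x^*=3J$ and $D\ge23n/45-17/3$. In rows 8--10 we have $x^*\le n^2/36$ and $D\ge26n/45-20/3$, because $2n/k+2k/3\le2n/9+6$. As $m\le n-7$, each pair of bounds gives \eqref{enough} at $n=37$ and for all larger $n$.\qed

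\section{Appendix: Constructions for Proposition~\ref{steiner}}\label{app:steiner}

Two blocks of the Steiner system $S(5,6,12)$ share at most four points. Let $\lambda(a,c)$ be the number of blocks that contain $a$ given points and avoid $c$ other given points. Since the system is a $5$-design,
\[
\lambda(a,c)=\frac17\binom{12-a-c}{6-a}\qquad(a+c\le5).
\]
When $a+c=6$, we choose the six points so that they do not form a block. The rule $\lambda(a,c)=\lambda(a+1,c)+\lambda(a,c+1)$ then gives $\lambda(4,2)=\lambda(2,4)=2$, $\lambda(3,3)=3$ and $\lambda(1,5)=1$.

Let $k\le6$, and let $P$ be the direct sum of a small matroid and coloops. Take a basis of $P$, and discard coloops from it until it has $R=\min\{\operatorname{rank}P,k+6\}$ elements. Put $i=6-k$ and $o=k+6-R$. Fix disjoint sets of $i$ and $o$ points of the Steiner system, and identify the other $R$ points with the chosen elements. The blocks that contain the first set and avoid the second give $k$-sets, any two of which share at most $k-2$ elements. Their closures form a stable family.

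We use three kinds of small matroid.
\begin{itemize}
\item The empty matroid $\emptyset$. Here $B(P)=C$, and the family has weight $\lambda(i,o)$. For $(n,k)=(14,6)$ only, we use instead a Graham--Sloane class of size at least $215$.
\item A loopless matroid of rank $2$ with $h$ elements and $x$ bases, named by the sizes of its parallel classes. Take the basis elements from its two largest classes, of sizes $\alpha$ and $\alpha'$. Then $B(P)=[h,0]+h[h,1]+x[h,2]$. The family has $\lambda(i+2,o)$ flats of weight $x$, has $\lambda(i+1,o+1)$ flats of each of the weights $\alpha$ and $\alpha'$, and has $\lambda(i,o+2)$ further flats of weight $1$.
\item Two disjoint triangles, denoted by $\Delta\Delta$. Here $B(P)$ is the coefficient of $z^k$ in $(1+3z+3z^2)^2(1+z)^{n-6}$. The weights are $1$, $3$ or $9$, and their sum is at least $\lambda(i,o)+4\lambda(i+2,o)$.
\end{itemize}
For $(n,k)=(15,7)$, set one coloop aside, use the construction for $(14,6)$, and add that coloop to every flat.

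In each entry of the table below, every weight in increasing order exceeds the sum of the earlier ones by at most $1$. For $\Delta\Delta$, this holds because at least eight flats have weight $1$, except when $(n,k)=(10,5)$. In that case at least two flats have weight $1$ and at most one has weight $9$. By Lemma~\ref{remove}, each entry therefore gives every $b$ in the stated interval, whose right end is $B(P)$.

\begin{center}\small
\begin{tabular}{|c|c|p{11.8cm}|}
\hline
$(n,k)$&$C'$&small matroid: values of $b$\\\hline
$(10,4)$&126&$\emptyset$: 180--210; 21: 156--182; 22: 133--155; 31: 120--140\\\hline
$(11,4)$&210&$\emptyset$: 300--330; 111: 284--322; 21: 252--294; 22: 222--259; 31: 204--238\\\hline
$(10,5)$&126&$\emptyset$: 216--252; 111: 203--231; $\Delta\Delta$: 190--210; 21: 168--196; 1111: 163--186; 211: 144--166; 22: 125--146\\\hline
$(11,5)$&252&$\emptyset$: 396--462; 111: 382--434; $\Delta\Delta$: 368--406; 21: 324--378; 211: 293--336; 22: 258--301; 31: 228--266\\\hline
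$(12,5)$&462&$\emptyset$: 726--792; 111: 666--756; 1111: 596--672; 211: 538--616; 22: 480--560; 31: 432--504\\\hline
$(13,5)$&792&$\emptyset$: 1221--1287; 111: 1152--1242; $\Delta\Delta$: 1083--1197; 1111: 1008--1134; 211: 918--1050; 22: 828--966; 31: 756--882\\\hline
$(14,5)$&1287&$\emptyset$: 1936--2002; 111: 1857--1947; $\Delta\Delta$: 1778--1892; 1111: 1686--1812; 211: 1560--1692; 22: 1434--1572; 31: 1326--1452; 311: 1170--1344\\\hline
$(12,6)$&462&$\emptyset$: 792--924; 111: 738--840; $\Delta\Delta$: 687--757; 21: 612--714; 1111: 592--672; 211: 524--602; 22: 456--532\\\hline
$(13,6)$&924&$\emptyset$: 1584--1716; 111: 1404--1596; $\Delta\Delta$: 1339--1477; 1111: 1188--1344; 211: 1062--1218; 22: 936--1092; 31: 828--966\\\hline
$(14,6)$&1716&$\emptyset$: 2788--3003; 111: 2646--2838; $\Delta\Delta$: 2422--2674; 1111: 2196--2478; 211: 1980--2268; 22: 1764--2058; 31: 1584--1848\\\hline
$(15,7)$&3432&11111: 3462--3690; 31: 3300--3564\\\hline
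\end{tabular}
\end{center}

In each row but the last, the intervals cover all integers in $(C',C]$. In the last row they cover $(3432,3592)$.\qed

\end{document}
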